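\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title[The rendering problem for biharmonic maps]{On the rendering problem for biharmonic maps between surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize In dimensions at least three, every homotopy class of maps between closed manifolds contains a map that is harmonic after a conformal change of the domain metric. For surfaces this is false. We prove that it is true for biharmonic maps between any two closed surfaces, the target having constant curvature. In fact, every map into the round sphere or projective plane is homotopic to a map that is proper biharmonic for a conformal metric and is uniformly close to the given map outside an arbitrarily small disc.}
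\end{quote}

\section{Biharmonic maps and the rendering problem}

Surfaces are connected and need not be orientable. Metrics and biharmonic maps are smooth; objects of lower regularity occur only in auxiliary steps.\\

For a map $\varphi:(M,g)\to(N,h)$, let $\tau(\varphi)={\rm Trace}\,\nabla{\rm d}\varphi$ be the tension field and
\[
J_\varphi Y=-{\rm Trace}\,(\nabla^\varphi)^2Y-{\rm Trace}\,R^N(Y,{\rm d}\varphi){\rm d}\varphi
\]
the Jacobi operator. The map is {\bf harmonic} if $\tau(\varphi)=0$. It is {\bf biharmonic} if $J_\varphi\tau(\varphi)=0$, which is the Euler--Lagrange equation of $\frac12\int|\tau(\varphi)|^2$ \cite{Ji}. It is {\bf proper biharmonic} if it is biharmonic and $\tau(\varphi)\not\equiv0$.\\

Let $M$ and $N$ be closed. If $N$ has non-positive curvature, every homotopy class contains a harmonic map \cite{ES}. In general one tries to \emph{render} a class harmonic by changing the metric. Eells and Ferreira \cite{EF} proved that a conformal change of $g$ always suffices when $\dim M\ge3$. In dimension two such a change has no effect, and there are real obstructions. Eells and Wood \cite{EW} showed that no map $T^2\to S^2$ of degree $\pm1$ is harmonic, for any metrics. Also, every harmonic map $\R P^2\to S^2$ is constant, because it lifts to a harmonic self-map of $S^2$ of degree zero. The biharmonic equation is not conformally invariant, so one is led to the following question.\\

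{\bf The rendering problem for biharmonic maps between surfaces:} does every homotopy class of maps between closed surfaces contain a map that is biharmonic for some metric on the domain? Can this metric be found in a prescribed conformal class?\\

The case of maps $T^2\to S^2$ of degree $\pm1$ was posed by Wang, Ou and Yang \cite{WOY1} and by Montaldo, Oniciuc and Ratto \cite[Section 5]{MOR}. In \cite{WOY1} a large explicit family of maps is shown to contain no solution. Proper biharmonic maps with domain $S^2$ are studied in \cite{WOY2}. The direct method is not available, since the Palais--Smale condition can fail even when the order of the functional is large compared with the dimension \cite{BMOR}.\\

We answer both parts of the problem affirmatively when the target has constant curvature. By \cite{ES}, the targets at issue are the round $S^2$ and $\R P^2$, and for these we prove much more (Theorem \ref{main}): \emph{in any conformal class on any closed surface, every map is homotopic to a proper biharmonic map that approximates it uniformly outside a prescribed disc}. The domain metric depends on the map. We make no claim about a metric fixed in advance.\\

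The idea comes from Ou and Tang's counterexample to the generalized Chen's conjecture \cite{OT}: regard a conformal factor as an unknown, so that the biharmonicity of a simple map becomes an ordinary differential equation. In \cite{OT} the factor belongs to the ambient metric. Here it belongs to the domain, as in \cite{BK,OL,WOY2}. We first construct a rotationally symmetric solution whose linearized obstructions, apart from the rotations of the target, can all be removed by varying the factor. Next we show that any map is close to a solution on a punctured surface, if the tension field is allowed a pole at the puncture. Finally, the symmetric solution is glued in to replace the pole. The second step uses the duality proof of Runge's theorem due to Lax and Malgrange \cite{La,Ma}. The third uses the standard patching of right inverses along a long neck (see \cite{Do}).

\section{Conformal factors and rotationally symmetric solutions}

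From now on $N$ is $S^2$ or $\R P^2$ with curvature $1$, and the domain is a surface. Replacing $g$ by $\rho g$ divides both $\tau(\varphi)$ and $J_\varphi$ by $\rho$. Hence $\varphi$ is biharmonic for $\rho g$ if and only if there is a vector field $V$ along $\varphi$ with
\begin{equation}\label{sys}
\Psi_\rho(\varphi,V):=\big(J_\varphi V,\ \rho V-\tau(\varphi)\big)=0 .
\end{equation}
This system makes sense for any bounded $\rho\ge0$. It is invariant under conformal changes of $g$ that fix the measure $\rho\,{\rm d}v_g$, and under $(V,\rho)\mapsto(aV,\rho/a)$ for constants $a>0$.

We describe a variation $(\varphi_s,V_s)$ by $W=\partial_s\varphi_s$ and $Z=\nabla_sV_s$. Since $\nabla_s\tau=-J_\varphi W$, the pair $\Psi_\rho$ is the gradient of
\[
\mathcal L(\varphi,V)=\int\langle{\rm d}\varphi,\nabla V\rangle+\tfrac12\rho|V|^2 .
\]
A Killing field $X$ of $N$ induces the variation $\kappa_X=(X\circ\varphi,\nabla_VX)$, which preserves $\mathcal L$. So on a closed surface every pair $(\varphi,V)$ satisfies
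\begin{equation}\label{noether}
\int\langle\Psi_\rho(\varphi,V),\kappa_X\rangle=0 .
\end{equation}
The covariant linearization of $\Psi_\rho$ is
\[
\A(W,Z)=(J_\varphi Z+\B W,\ J_\varphi W+\rho Z).
\]
Here $\B$ is the first order operator obtained by commuting $\nabla_s$ with $J_\varphi$, and
\begin{equation}\label{B}
|\B W|\le C|V||{\rm d}\varphi||\nabla W|+C\big(|\nabla V||{\rm d}\varphi|+|V||\tau(\varphi)|\big)|W| .
\end{equation}
At a solution, $\A$ is the Hessian of $\mathcal L$ and is formally self-adjoint.

We give a surface with one puncture a conformal metric in which the end is a cylinder $[0,\infty)\times\R/2\pi\Z$, with first coordinate $r$. We write $H^k_\beta=e^{-\beta r}H^k$ and $L^2_\beta=H^0_\beta$, where $r$ is extended smoothly to the rest of the surface. Two standard facts will be used.\\

{\bf (F)} Let $\varphi$ be of class $H^2$ and smooth across the puncture. For $\beta\notin\Z$ and $k=1,2$, the operator $J_\varphi:H^k_\beta\to H^{k-2}_\beta$ is Fredholm. Its range is the annihilator of the solutions of $J_\varphi Y=0$ in $L^2_{-\beta}$, and these lie in $H^2_{-\beta}$. This follows from \cite{LM}, because $J_\varphi$ is a compact perturbation of an operator equal to $-\Delta$ on the end.\\

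{\bf (U)} Let $\varphi,Y\in W^{2,p}_{\rm loc}$, $p>2$, and let $J_\varphi Y=0$ on a connected open set. If $Y$ vanishes to infinite order at a point, or vanishes on a set of positive measure, then $Y\equiv0$. Indeed, in a local frame $\mathbf Y=(Y,\nabla_zY)$ satisfies $|\bar\partial\mathbf Y|\le C|\mathbf Y|$. By the similarity principle \cite[Theorem 2.2]{FHS}, either $\mathbf Y\equiv0$ or its zeros are isolated and of finite order.\\

Let ${\rm d}\alpha^2+\sin^2\alpha\,{\rm d}\theta^2$ be the metric of $N$ in polar coordinates about a point $P$. On a cylinder with metric ${\rm d}t^2+{\rm d}y^2$, take $\varphi=(\alpha(t),y)$ and $V=v(t)\partial_\alpha$. Then \eqref{sys} becomes
\begin{equation}\label{ode}
\alpha''-\sin\alpha\cos\alpha=\rho v,\qquad v''=v\cos2\alpha .
\end{equation}

\begin{lemma}\label{profile}
For every $\alpha_1>\pi/4$ sufficiently close to $\pi/4$, the system \eqref{ode} has a smooth even solution on $\R$ such that
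\begin{itemize}
\item[(1)] $0<\alpha\le\alpha_1$, $v<0$ and $\rho\ge0$;
\item[(2)] $\alpha'=\sin\alpha$, $v=-\sin\alpha$ and $\rho=0$ near $-\infty$;
\item[(3)] on some open interval $I$ we have $\alpha=\pi/4$ and $\rho v=-\frac12$, and $v$ is affine with $v'\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
We build $\alpha$ from left to right, keeping $\alpha''\le\sin\alpha\cos\alpha$. Start with $\alpha=2\arctan e^{h(t)}$, where $h$ is smooth, concave and non-decreasing, equal to $t$ near $-\infty$ and eventually equal to $\log\tan\frac\pi8$. Then
\[
\alpha''=h''\sin\alpha+h'^2\sin\alpha\cos\alpha\le\sin\alpha\cos\alpha .
\]
Let $f$ be the solution of $f''=f\cos2\alpha$ that equals $\sin\alpha$ near $-\infty$. As long as $\alpha\le\pi/4$, both $f$ and $f'$ are positive. Keep $\alpha=\pi/4$ on an interval $I$.

Next raise $\alpha$ to $\alpha_1$ by putting $\alpha=\frac\pi4+(\alpha_1-\frac\pi4)b(t)$, where $b$ is a fixed smooth step from $0$ to $1$. If $\alpha_1$ is close to $\pi/4$, the inequalities $\alpha''\le\sin\alpha\cos\alpha$ and $f,f'>0$ persist during this step. Then keep $\alpha=\alpha_1$. Since $\cos2\alpha_1<0$, the function $f$ is now a sinusoid and rises to a positive maximum. Translate $t$ so that this happens at $t=0$, and extend $\alpha$ and $f$ evenly. Finally put $v=-f$ and $\rho=(\sin\alpha\cos\alpha-\alpha'')/f$.
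\end{proof}

Fix an integer $\ell\ge1$, let $y\in\R/2\pi\ell\Z$, and put $z=c_0e^{(t+iy)/\ell}$. Near $z=0$ and $z=\infty$, the stereographic coordinate $\tan(\alpha/2)e^{i\theta}$ is a multiple of $z^\ell$ and of $\bar z^{-\ell}$ respectively. There $V$ is the composition of $\varphi$ with the smooth vector field $-\sin\alpha\,\partial_\alpha$. So Lemma \ref{profile} gives a smooth solution $(\varphi_0,V_0,\rho_0)$ of \eqref{sys} on $\C\cup\{\infty\}$. We choose the constant $c_0$ so that $\rho_0$ is supported in $|z|<1$, and regard $\infty$ as a puncture with $r=\log|z|$. In normal coordinates at $P$, both $\varphi_0$ and $V_0$ are $O(e^{-\ell r})$, together with all derivatives.

Let $\kappa_1,\kappa_2,\kappa_3$ be the variations of $(\varphi_0,V_0)$ induced by a basis of Killing fields. Let $\chi=\chi(t)\ge0$ be a smooth function with compact support in $I$, positive on some interval.

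\begin{theorem}\label{model}
Let $\gamma\in\Z+\frac12$ be positive and let $\ell>\gamma+1$. Then there are smooth functions $\sigma_1,\dots,\sigma_n$ supported in ${\rm supp}\,\chi$ such that, at $(\varphi_0,V_0,\rho_0)$, the operator
\begin{equation}\label{aug}
(W,Z,\lambda,\mu)\longmapsto\A(W,Z)+\sum_j\lambda_j(0,\sigma_jV_0)-\chi\sum_i\mu_i\kappa_i
\end{equation}
maps $H^2_{1/2}\oplus H^2_\gamma\oplus\R^n\oplus\R^3$ onto $L^2_\gamma\oplus L^2_{1/2}$.
\end{theorem}

\begin{proof}
By \eqref{B} and the decay of $V_0$, the terms $\B W$ and $\rho_0Z$ are compact between these spaces. So $\A$ is Fredholm by (F). The annihilator of its range is the finite-dimensional space $\mathcal K$ of solutions of $\A(W,Z)=0$ in $L^2_{-\gamma}\oplus L^2_{-1/2}$. For a basis $(W_j,Z_j)$ of $\mathcal K$, put $\sigma_j=\chi\langle V_0,Z_j\rangle$.

If $(W,Z)\in\mathcal K$ annihilates the range of \eqref{aug}, then $\int\chi\langle V_0,Z\rangle^2=0$ and $(W,Z)$ is orthogonal to each $\chi\kappa_i$. The $\kappa_i$ are linearly independent on $\{\chi>0\}$. After shrinking $I$, it therefore suffices to prove that \emph{an element of $\mathcal K$ with $\langle V_0,Z\rangle=0$ for $t\in I$ is a combination of the $\kappa_i$.}

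We compute in the metric ${\rm d}t^2+{\rm d}y^2$. For a general pair $\varphi=(\alpha,\theta)$, $V=v\partial_\alpha+c\,\partial_\theta$, the integrand of $\mathcal L$ is
\[
\nabla\alpha\cdot\nabla v+v\sin\alpha\cos\alpha\,|\nabla\theta|^2+\sin^2\alpha\,\nabla\theta\cdot\nabla c+\tfrac12\rho\,(v^2+c^2\sin^2\alpha).
\]
Let $A,B,C,D$ be the variations of $\alpha,\theta,c,v$ at our solution. Then
\[
W=A\partial_\alpha+B\partial_\theta,\qquad Z=D\partial_\alpha+(C+vB\cot\alpha)\partial_\theta,
\]
and the hypothesis says that $D=0$ on $I$. The linearized Euler--Lagrange equations are
\begin{equation}\label{lin}
\begin{cases}
\Delta A-A\cos2\alpha-B_y\sin2\alpha=\rho D,\\
{\rm div}(\sin^2\alpha\,\nabla B)+A_y\sin2\alpha=\rho\,C\sin^2\alpha,\\
\Delta D-D\cos2\alpha+2vA\sin2\alpha-2vB_y\cos2\alpha-C_y\sin2\alpha=0,\\
{\rm div}(\sin^2\alpha\,\nabla C+v\sin2\alpha\,\nabla B)+D_y\sin2\alpha+2vA_y\cos2\alpha=0.
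\end{cases}
\end{equation}
On $I$ they reduce to
\begin{equation}\label{plateau}
\begin{gathered}
\Delta A=B_y,\qquad\Delta B+2A_y=\rho C,\qquad C_y=2vA,\\
\Delta C+2v\Delta B+2v'B_t=0 .
\end{gathered}
\end{equation}
The coefficients of \eqref{lin} do not depend on $y$, so we may treat each Fourier mode $e^{i\nu y}$, $\nu\in\frac1\ell\Z$, separately. A mode solves a linear system of ordinary differential equations on $\R$, and so it vanishes identically if it vanishes on $I$.

{\bf Case 1.} $\nu\ne0$. Differentiate the second and fourth equations of \eqref{plateau} in $y$, and eliminate $B_y$ and $C_y$. Using $\rho v=-\frac12$ and $v''=0$, we get
\[
\Delta^2A+2A_{yy}+A=0,\qquad v(\Delta A-2A_{yy}-A)+v'(\Delta A+2A)_t=0 .
\]
For $A=a(t)e^{i\nu y}$ these read
\begin{gather}
(\partial_t^2-\nu^2)^2a=(2\nu^2-1)a,\label{a1}\\
v\big(a''+(\nu^2-1)a\big)+v'\big(a'''+(2-\nu^2)a'\big)=0.\label{a2}
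\end{gather}
By \eqref{a1}, $a$ is a sum of terms $p_k(t)e^{kt}$ with $p_k$ polynomial and $(k^2-\nu^2)^2=2\nu^2-1$. Suppose that $p_k\ne0$. Since $v$ has degree one, the coefficient of $t^{1+\deg p_k}e^{kt}$ in \eqref{a2} gives $k^2=1-\nu^2$. Hence $(2\nu^2-1)^2=2\nu^2-1$, that is, $\nu^2=\frac12$ or $\nu^2=1$. As $\nu$ is rational, $\nu=\pm1$ and $k=0$. Now \eqref{a1} shows that $a$ is affine, and \eqref{a2} gives $v'a'=0$.

Thus the non-zero modes of $A$ on $I$ are spanned by $\cos y$ and $\sin y$. These are produced by the Killing fields that move $P$, which have $D=0$. After subtracting them, the first and third equations of \eqref{plateau} show that all non-zero modes of $A,B,C,D$ vanish on $I$, and hence everywhere.

{\bf Case 2.} $\nu=0$. The third equation of \eqref{plateau} gives $A=0$ on $I$. In this mode $A$ and $D$ satisfy a closed system, so $A=D=0$ on $\R$. Put
\[
p=B'\sin^2\alpha,\qquad q=C'\sin^2\alpha+vB'\sin2\alpha .
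\]
The remaining equations say that $p'=\rho\,C\sin^2\alpha$ and $q'=0$.

Since $W$ and $Z$ are smooth at $z=0$, the functions $B\sin\alpha$ and $(C+vB\cot\alpha)\sin\alpha$ and their derivatives are bounded as $t\to-\infty$. By Lemma \ref{profile}(2), $B'\sin\alpha$ and $C'\sin\alpha$ are then bounded, so $p,q\to0$. Thus $q\equiv0$, and $p=0$ near $-\infty$. Near $+\infty$, $p$ is constant. If this constant were not zero, $|B|\sin\alpha$ would grow like $e^t$, that is, like $e^{\ell r}$. This contradicts $W\in L^2_{-\gamma}$. So $p$ has compact support, and
\[
0=\int_\R(pC)'\,{\rm d}t=\int_\R\big(\rho\,C^2\sin^2\alpha-vB'^2\sin2\alpha\big){\rm d}t .
\]
Because $v<0$ and $0<\alpha<\pi/2$, it follows that $B'\equiv0$ and that $C=0$ on $I$. Then $q=0$ gives $C\equiv0$. A constant $B$ is the rotation about $P$, and the proof is complete.
\end{proof}

\section{Every map between closed surfaces can be rendered biharmonic}

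Let $(\Sigma,g)$ be a closed surface and let $o\in\Sigma$. We call a compact set $K\subset\Sigma\setminus\{o\}$ \emph{admissible} if it has positive area and $\Sigma\setminus K$ is connected and dense. There are admissible sets whose complement has arbitrarily small area: take a product of two Cantor sets of nearly full measure in each of finitely many disjoint coordinate squares that nearly fill $\Sigma\setminus\{o\}$.

Given $K$, choose a conformal coordinate $\zeta$ centred at $o$ such that the disc $|\zeta|\le2$ misses $K$. Weighted spaces on $\Sigma\setminus\{o\}$ refer to $r=-\log|\zeta|$, and to a metric that is cylindrical for $|\zeta|\le1$ and equal to $g$ for $|\zeta|\ge2$. We will use the following observation three times.\\

$(*)$ \emph{Let $\varphi\in H^2(\Sigma,N)$ be smooth off $K$. If $Y$ is continuous on $\Sigma\setminus\{o\}$, solves $J_\varphi Y=0$ off $K\cup\{o\}$, and lies in $L^2_\beta$ for every $\beta$, then $Y=0$.}\\

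Indeed, by interior estimates on the cylinder, $Y$ extends smoothly across $o$ and vanishes there to infinite order. By (U) it vanishes on $\Sigma\setminus K$, which is dense.

\begin{lemma}\label{outer}
Let $u:\Sigma\to N$ be smooth and let $\eta>0$. Then there are an admissible set $K$ and a solution $(\varphi_1,V_1)$ of \eqref{sys} on $\Sigma\setminus\{o\}$ with $\rho=\1_K$, such that
\begin{itemize}
\item[(1)] $\varphi_1\in W^{2,p}(\Sigma,N)$ for all $p<\infty$, and $\varphi_1$ is smooth on $\Sigma\setminus K$;
\item[(2)] ${\rm dist}(\varphi_1,u)<\eta$ on $\Sigma$;
\item[(3)] $V_1\in H^2_{-\beta}$ for some $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{Maps with tension supported in $K$.} For a small $H^2$ section $W$ of $u^*TN$, let $\Pi_W$ be parallel transport along the geodesics from $u$ to $\exp_uW$. Put $\mathcal T(W)=\Pi_W^{-1}\tau(\exp_uW)$. This is a smooth map from a ball in $H^2$ to $L^2$, with $\mathcal T(0)=\tau(u)$ and derivative $-J_u$ at $0$. Fix a constant $\Lambda$ such that $J_u+\Lambda$ is invertible. Note that
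\[
\|\1_{\Sigma\setminus K}W\|_{L^2}\le C\,{\rm Area}(\Sigma\setminus K)^{1/2}\|W\|_{H^2}.
\]
So the inverse function theorem applies uniformly in $K$, once ${\rm Area}(\Sigma\setminus K)$ is small. For all small $\delta>0$ and all $f$ with $\|f-\tau(u)\|_{L^2}\le2\delta$, the equation
\begin{equation}\label{feedback}
\mathcal T(W)-\Lambda\1_KW=f
\end{equation}
has a unique solution $W_f$ in a fixed small closed ball of $H^2$, and $\|W_f\|_{H^2}\le C\delta$. Fix $\delta$ so small that $\sup|W_f|<\eta$. Then fix such a $K$ with $\|\tau(u)\|_{L^2(\Sigma\setminus K)}\le\delta$.

Let $\mathcal C$ be the set of sections $f$ that vanish off $K$ and satisfy $\|f-\tau(u)\|_{L^2(K)}\le\delta$. We give $\mathcal C$ the weak topology, in which it is compact, convex and metrizable. For $f\in\mathcal C$, the map $\varphi_f=\exp_uW_f$ is harmonic, and hence smooth, on $\Sigma\setminus K$.

The embedding $H^2\subset W^{1,4}$ is compact, and \eqref{feedback} is linear in second derivatives and at most quadratic in first derivatives. So one can pass to weak limits in \eqref{feedback}. By uniqueness, $f\mapsto W_f$ is continuous from $\mathcal C$ to $W^{1,4}(\Sigma)$. By interior estimates it is also continuous into $C^\infty_{\rm loc}(\Sigma\setminus K)$. We use $\Pi_{W_f}$ to identify $\varphi_f^*TN$ with $u^*TN$.

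{\bf Step 2.} \emph{A Runge theorem.} Fix $f\in\mathcal C$ and write $J=J_{\varphi_f}$. Let $\mathcal V_f$ be the space of solutions of $JV=0$ on $\Sigma\setminus\{o\}$ that lie in $H^2_{-\beta}$ for some $\beta$. We claim that the restrictions to $K$ of elements of $\mathcal V_f$ are dense in $L^2(K)$.

Let $\beta$ run through $\Z+\frac12$. The kernels of $J$ on $H^2_\beta$ are finite-dimensional and decrease with $\beta$, so they are eventually constant. By $(*)$ they are eventually zero. By (F), it follows that $J:H^1_{-\beta}\to H^{-1}_{-\beta}$ is onto for large $\beta$.

Now let $\xi\in L^2(K)$, extended by zero, be orthogonal to $\mathcal V_f$. By (F), for each large $\beta$ there is $Y\in H^2_\beta$ with $JY=\xi$. By injectivity, $Y$ does not depend on $\beta$. Then $(*)$ gives $Y=0$, so $\xi=0$. This proves the claim.

{\bf Step 3.} \emph{A fixed point.} By Step 2, for each $f\in\mathcal C$ there is $V\in\mathcal V_f$ with
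\begin{equation}\label{approx}
\|V-\Lambda W_f-\tau(u)\|_{L^2(K)}<\delta .
\end{equation}
The operator $J_{\varphi_f}:H^1_{-\beta}\to H^{-1}_{-\beta}$ is norm continuous in $f$. Indeed, by Step 1, its connection form varies continuously in $L^4$ and its potential in $L^2$, and both vary continuously in $C^\infty$ near $o$. At the given $f$ it is onto for large $\beta$. Therefore $V$ extends to a continuous family of elements of $\mathcal V_{f'}$ for $f'$ near $f$, and \eqref{approx} persists.

The spaces $\mathcal V_f$ are linear and the condition \eqref{approx} is convex. So a finite partition of unity on $\mathcal C$ gives a continuous choice $f\mapsto V_f\in\mathcal V_f$ satisfying \eqref{approx}. Thus
\[
f\longmapsto\1_K(V_f-\Lambda W_f)
\]
is a continuous self-map of $\mathcal C$. By the Schauder--Tychonoff theorem it has a fixed point $f$. For this $f$, equation \eqref{feedback} says that $\tau(\varphi_f)=\1_KV_f$. Put $(\varphi_1,V_1)=(\varphi_f,V_f)$. Since $V_1$ is continuous near $K$, the tension field is bounded, and (1) follows.
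\end{proof}

\begin{lemma}\label{regular}
For all sufficiently large $\gamma\in\Z+\frac12$ we have $V_1\in H^2_{1-\gamma}$, and the linearization
\[
\A:H^2_{1/2}\oplus H^2_{-\gamma}\longrightarrow L^2_{-\gamma}\oplus L^2_{1/2}
\]
at $(\varphi_1,V_1,\1_K)$ is onto.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{outer}(3). Once it holds, $\B W$ and $\1_KZ$ are compact terms, so $\A$ is Fredholm. The annihilator of its range consists of the pairs $(W,Z)\in L^2_\gamma\oplus L^2_{-1/2}$ with
\[
J_{\varphi_1}Z+\B^*W=0,\qquad J_{\varphi_1}W+\1_KZ=0 .
\]
These finite-dimensional spaces decrease with $\gamma$, so they are eventually constant. For an element of the limiting space, $W$ lies in every $L^2_\beta$. By the second equation, $W$ is continuous and solves $J_{\varphi_1}W=0$ off $K$. So $W=0$ by $(*)$. Then $Z=0$ almost everywhere on $K$, and $J_{\varphi_1}Z=0$ on $\Sigma\setminus\{o\}$. By (U), $Z=0$.
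\end{proof}

We now join the solution of Lemma \ref{outer} to that of Theorem \ref{model}.

\begin{theorem}\label{main}
Let $(\Sigma,g)$ be a closed surface, and let $N$ be $S^2$ or $\R P^2$ with curvature $1$. Let $u:\Sigma\to N$ be continuous, let $U\subset\Sigma$ be a non-empty open set, and let $\varepsilon>0$. Then there are a smooth metric $\tilde g$ conformal to $g$ and a smooth proper biharmonic map $\varphi:(\Sigma,\tilde g)\to N$, homotopic to $u$, such that
\[
{\rm dist}(\varphi,u)<\varepsilon\ \text{ on }\Sigma\setminus U,\qquad{\rm dist}(\varphi,u)<\frac\pi4+\varepsilon\ \text{ on }\Sigma .
\]
\end{theorem}

\begin{proof}
We may assume that $u$ is smooth and $\varepsilon<\pi/4$. Choose $o\in U$ and apply Lemma \ref{outer} with $\eta=\varepsilon/4$. Choose $\gamma>1$ as in Lemma \ref{regular}, and then an integer $\ell>\gamma+1$. Take the solution $(\varphi_0,V_0,\rho_0)$ of Section 2 with this $\ell$, with $P=\varphi_1(o)$ and with $\alpha_1<\frac\pi4+\frac\varepsilon4$. Below, $T\to\infty$, and the constants do not depend on $T$.

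{\bf Step 1.} \emph{An approximate solution.} Identify the disc $|\zeta|\le1$ in $\Sigma$ with the disc $|z|\le e^T$ in $\C$ by $z=e^T\zeta$. The two cylindrical metrics agree on the neck $1\le|z|\le e^T$. They therefore define a smooth metric $g_T$ on $\Sigma$, conformal to $g$. On the neck we write $r=\log|z|\in[0,T]$, so that $-\log|\zeta|=T-r$. Define weights on the neck by
\[
w_1=\min\big(e^{r/2},e^{(T-r)/2}\big),\qquad w_2=e^{\gamma r},
\]
and extend them by constants on the two sides. Then $1\le w_1\le w_2$. Let $H^2(w)$ and $L^2(w)$ be the Sobolev spaces of $g_T$ in which a section and its derivatives are multiplied by $w$.

Let $(\varphi_T,V_T)$ equal $(\varphi_0,V_0)$ on the side $r\le\frac T2-1$, and $(\varphi_1,e^{-\gamma T}V_1)$ on the side $r\ge\frac T2+1$. In between, interpolate with a fixed cut-off function in normal coordinates at $P$. Put $\rho_T=\rho_0+e^{\gamma T}\1_K$. By the scaling invariance of \eqref{sys}, $\Psi_{\rho_T}(\varphi_T,V_T)$ vanishes outside $|r-\frac T2|\le1$.

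In these coordinates $\varphi_0=O(e^{-r})$ and $\varphi_1=O(e^{r-T})$, with all derivatives. Also $V_0\in H^2_{\gamma+1}$ and $V_1\in H^2_{1-\gamma}$ on their respective surfaces. Hence $V_T$ is bounded in $H^2(w_2)$, and
\begin{equation}\label{error}
\|\Psi_{\rho_T}(\varphi_T,V_T)\|_{L^2(w_2)\oplus L^2(w_1)}\le Ce^{-T/4}.
\end{equation}

The function $\rho_T$ is neither smooth nor positive. Choose smooth functions $0\le\omega_T\le1$ that vanish for $|\zeta|\le2$ and converge to $\1_K$ in $L^2$, and put
\[
\tilde\rho_T=\rho_0+e^{\gamma T}\omega_T+e^{-T}.
\]
Outside the disc we have $w_1=1$ and $w_2=e^{\gamma T}$. Since $H^2\subset L^\infty$, multiplication by $\tilde\rho_T-\rho_T$ has norm $o(1)$ from $H^2(w_2)$ to $L^2(w_1)$.

For sections $W,Z$ along $\varphi_T$ and $(\lambda,\mu)\in\R^n\times\R^3$, put
\[
\varphi=\exp_{\varphi_T}W,\qquad V=\Pi_W(V_T+Z),\qquad\rho=\tilde\rho_T+\sum_j\lambda_j\sigma_j,
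\]
and define
\[
F_T(W,Z,\lambda,\mu)=\Pi_W^{-1}\Psi_\rho(\varphi,V)-\chi\sum_i\mu_i\kappa_i .
\]
This is a smooth map from a ball of fixed radius in $H^2(w_1)\oplus H^2(w_2)\oplus\R^{n+3}$ to $L^2(w_2)\oplus L^2(w_1)$. By \eqref{error} and the choice of $\tilde\rho_T$, we have $\|F_T(0)\|\to0$.

The second derivatives of $F_T$ are bounded on this ball, uniformly in $T$. To see this, note that $g_T$ has uniformly bounded geometry, so $H^2\subset L^\infty\cap W^{1,4}$ with uniform constants, and that ${\rm d}\varphi_T$ and $\tau(\varphi_T)$ are uniformly bounded. The first component of $\Psi_\rho$ is linear in $V_T+Z$, and this factor carries the weight $w_2$. Each nonlinear term of $\tau(\varphi)$ contains a factor $W$ or one of its derivatives, which carries $w_1$. The remaining factors in these terms are estimated in the unweighted norm, since $w_1\ge1$. Finally, $\Pi_W^{-1}(\rho V)=\rho(V_T+Z)$ is affine in each of $\lambda$ and $Z$.

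{\bf Step 2.} \emph{A uniformly bounded right inverse of $DF_T(0)$.} Up to an error of norm $o(1)$, $DF_T(0)$ is the operator \eqref{aug} formed with $(\varphi_T,V_T,\rho_T)$. Fix bounded right inverses of the operators in Theorem \ref{model} and Lemma \ref{regular}. Split a given element of $L^2(w_2)\oplus L^2(w_1)$ into its parts on the two sides of $r=T/2$.

The part on the side $r\le T/2$ lies in $L^2_\gamma\oplus L^2_{1/2}$ on $\C$, with comparable norm. Apply the first right inverse to it. Multiply the resulting $(W,Z)$ by a cut-off function that is $1$ for $r\le T/2$ and $0$ for $r\ge3T/4$, and whose first two derivatives are $O(1/T)$.

For the other part, multiply its first component by $e^{\gamma T}$. The result lies in $L^2_{-\gamma}\oplus L^2_{1/2}$ on $\Sigma\setminus\{o\}$, with comparable norm. Apply the second right inverse, and multiply the resulting $Z$ by $e^{-\gamma T}$. This solves the linearized equation at $(\varphi_1,e^{-\gamma T}V_1,e^{\gamma T}\1_K)$. Now cut off in the same way between $r=T/2$ and $r=T/4$.

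On the region $T/4\le r\le3T/4$ all the maps take values near $P$, and we identify the bundles by a fixed orthonormal frame near $P$. Adding the two solutions defines an operator $R_T$. It is uniformly bounded, because on the support of each cut-off function $w_1$ and $w_2$ are at most a constant times the weights of the corresponding model.

The error $DF_T(0)R_T-{\rm Id}$ has two further sources, both located in that region. The commutators with the cut-off functions have norm $O(1/T)$. The glued operator and the two model operators each differ there from $(W,Z)\mapsto(-\Delta Z,-\Delta W)$ by terms of norm $O(e^{-T/4})$. This follows from \eqref{B} and the decay estimates of Step 1. Hence $DF_T(0)R_T={\rm Id}+o(1)$, and a Neumann series gives the required right inverse.

{\bf Step 3.} \emph{The exact solution.} By Steps 1 and 2 and the contraction principle, for large $T$ the equation $F_T=0$ has a solution $(W,Z,\lambda,\mu)$ whose norm tends to zero. Pair this equation with $\Pi_W^{-1}\kappa_X$, where $\kappa_X$ is formed from $(\varphi,V)$ and $X$ runs through the chosen basis of Killing fields. On ${\rm supp}\,\chi$ these three sections converge uniformly to $\kappa_1,\kappa_2,\kappa_3$. By \eqref{noether},
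\[
\sum_i\mu_i\Big(\int\chi\langle\kappa_i,\kappa_j\rangle+o(1)\Big)=0,\qquad j=1,2,3 .
\]
The Gram matrix is invertible, so $\mu=0$. Thus $\Psi_\rho(\varphi,V)=0$ on all of $\Sigma$.

The function $\rho$ is smooth. It is positive for large $T$, because $\tilde\rho_T>0$, $\lambda\to0$, and $\rho_0$ has a positive lower bound on ${\rm supp}\,\chi$. The system \eqref{sys} is semilinear elliptic and $\varphi,V\in H^2$, so both are smooth by the usual bootstrap. Therefore $\varphi$ is biharmonic for $\tilde g=\rho\,g_T$. It is proper, since $V$ is uniformly close to $V_0\ne0$ on ${\rm supp}\,\chi$.

Finally, ${\rm dist}(\varphi,\varphi_T)\to0$ uniformly. Outside the disc $|\zeta|\le e^{1-T/2}$, which shrinks to $o$, we have $\varphi_T=\varphi_1$. Inside this disc, $\varphi_T$ stays within distance $\alpha_1$ of $\varphi_1(o)$. This gives both distance estimates for large $T$. Since $\frac\pi4+\varepsilon<\frac\pi2$ is less than the injectivity radius of $N$, the map $\varphi$ is homotopic to $u$ along shortest geodesics.
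\end{proof}

\begin{example}
Every conformal class on $T^2$ contains a metric that admits a proper biharmonic map of degree $\pm1$ to the round sphere. This answers the question of \cite{WOY1,MOR}. Likewise, for a suitable metric on $\R P^2$, the non-trivial homotopy class of maps $\R P^2\to S^2$ contains a proper biharmonic map. None of these classes contains a harmonic map for any metric.
\end{example}

Together with the known results on harmonic maps, Theorem \ref{main} settles the rendering problem for targets of constant curvature.

\begin{corollary}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension at least two. Let $N$ be a closed surface of constant curvature, or a complex projective space with its Fubini--Study metric. Then every homotopy class of maps $M\to N$ contains a map that is biharmonic for some metric conformal to $g$.
\end{corollary}

\begin{proof}
If $\dim M\ge3$, then \cite{EF} provides a harmonic representative for a conformal metric. If $N$ has non-positive curvature, \cite{ES} provides one for $g$ itself. If $M$ and $N$ are surfaces and $N$ has positive curvature, rescale $N$ and apply Theorem \ref{main}. Finally, a map from a surface to $\C P^n$ is homotopic to a map into a projective line, which is a totally geodesic round sphere. Composition with a totally geodesic isometric embedding preserves biharmonicity, so Theorem \ref{main} applies again.
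\end{proof}

\end{document}
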